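\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\br}{\operatorname{br}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotcup}{\mathbin{\dot\cup}}
\newcommand{\Z}{\mathbb{Z}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title{The bipartite Ramsey number of long even cycles\\
in sufficiently many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\br_k(H)$ for the smallest $N$ such that each $k$-colouring of
the edges of $K_{N,N}$ has a monochromatic copy of $H$. We prove that
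$\br_k(C_{2n})=(2k-7/2+o(1))n$ for every sufficiently large fixed $k$,
and likewise for $P_{2n}$. The leading constant was previously known
only for $k\le4$. It comes from a theorem which is exact for every
$N$: the largest monochromatic connected matching that can be
guaranteed in a $k$-coloured $K_{N,N}$ has $\lceil2N/(4k-7)\rceil$
edges. The extremal colouring combines two pentagons of half-sized
classes with a structure supplied by Hall's theorem. The upper bound
rounds the vertex covers of a weighted profile separately on the two
shores.
\end{abstract}

\section{Introduction}

Given a bipartite graph $H$, write $\br_k(H)$ for the smallest $N$
such that, however the edges of $K_{N,N}$ are coloured with $k$
colours, some colour contains $H$. We study this number for the path
$P_{2n}$ and the cycle $C_{2n}$ on $2n$ vertices.

The two-colour problem for paths was solved by Gy\'arf\'as and
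Lehel~\cite{GL} and by Faudree and Schelp~\cite{FS}, and the one for
cycles was completed by Yan and Peng~\cite{YP}. For three colours,
Buci\'c, Letzter and Sudakov~\cite{BLS3} obtained the asymptotic value
$3n$ for both graphs. Recently Ai and Yin~\cite{AY} showed that
$\br_3(C_{2n})=3n$ for large $n$.

The value $kn$ does not persist. DeBiasio, Gy\'arf\'as, Krueger,
Ruszink\'o and S\'ark\"ozy~\cite{DGKRS} blew up decompositions into
star forests and obtained the lower bounds $(5-o(1))n$ for $k=4$ and
$(2k-4-o(1))n$ for $k\ge5$. Buci\'c, Letzter and Sudakov~\cite{BLS}
proved that the first bound is sharp, and that
\[
 \br_k(C_{2n})\le\Bigl(2k-\frac72+\frac1{k-2}+o(1)\Bigr)n\qquad(k\ge8).
\]
With the help of a computer they found a five-colouring which gives
the constant $13/2$. They suggested that about $2k-7/2$ should be the
answer for all $k\ge5$, but could not extend their colouring. These
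results do not give the leading constant for any $k\ge5$. We determine
it for all but finitely many $k$.

\begin{theorem}\label{thm:cycles}
There is an integer $k_0$ such that, for every fixed $k\ge k_0$ and
$n\to\infty$,
\[
 \br_k(C_{2n})=\Bigl(2k-\frac72+o(1)\Bigr)n,\qquad
 \br_k(P_{2n})=\Bigl(2k-\frac72+o(1)\Bigr)n.
\]
\end{theorem}

A matching is \emph{connected} if its edges belong to a single
component. Let $r_k(n)$ be the smallest $N$ for which every
$k$-coloured $K_{N,N}$ has a monochromatic connected matching with $n$
edges. By the method of \L uczak~\cite{Luczak}, these numbers govern
long paths and cycles. We find them exactly, with no restriction on
$n$.

\begin{theorem}\label{thm:matchings}
For every $k\ge k_0$ and every $n\ge1$,
\[
 r_k(n+1)=\Bigl\lfloor\Bigl(2k-\frac72\Bigr)n\Bigr\rfloor+1.
\]
\end{theorem}

Equivalently, every $k$-coloured $K_{N,N}$ has a monochromatic
connected matching with $\lceil2N/(4k-7)\rceil$ edges, and this is best
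possible for every $N$. We do not optimise $k_0$, so the cases
$5\le k<k_0$ remain open. Nor do we determine the lower-order term in
Theorem~\ref{thm:cycles}, which Ai and Yin do for three colours.

\subsection{A lower bound}

Our colouring has a stronger property than
Theorem~\ref{thm:matchings} requires.

\begin{proposition}\label{prop:lower}
Let $k$ be sufficiently large, $n\ge1$ and
$N=\lfloor(2k-7/2)n\rfloor$. There is a $k$-colouring of $K_{N,N}$ in
which every monochromatic component has at most $n$ vertices in one of
the shores.
\end{proposition}

The largest $t$ for which some monochromatic component must meet both
shores in $t$ vertices is therefore also $\lceil2N/(4k-7)\rceil$. For
large $k$, this solves the problem on balanced components studied
in~\cite{DGKRS}.

\subsection{An overview of the upper bound}

As in~\cite{AY}, we work with a weighted profile whose monochromatic
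components have vertex covers of weight at most one. The double count
in~\cite{BLS} shows that, when both shores are heavier than $2k-7/2$,
there is room for at most $7k-13$ large components. Most vertices lie
in two covers, and each colour can supply one unit of vertices which
lie in only one. If each cover were contained in a shore, each shore
would need more than $4k-7$ of these sets, hence at least $4k-6$. This
asks for $8k-12$ sets, whereas only $8k-13$ are available.

The difficulty comes from covers which meet both shores. We discard
one part of each of them. The rounding can then fail only in a bounded
number of colours, each having a rigid structure with four large
components. We delete these colours and count again. A second failure
would have to be paid for by the spare capacity of the two counts,
and their sum is too small.

Section~\ref{sec:lower} gives the colouring. Section~\ref{sec:profiles}
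sets up the count, and Section~\ref{sec:anchors} the rounding. The
exceptional colours are analysed in Section~\ref{sec:crowded} and
deleted in Section~\ref{sec:residual}.

\section{The extremal colouring}\label{sec:lower}

\subsection{Blocks and slots}

Split the colours into sets $U,W$ whose sizes differ by at most one.
Each shore of our pattern has $2k-6$ \emph{units} and five
\emph{halves}. Every unit \emph{owns} one or two colours, and forms by
itself a \emph{block} of each colour it owns. The left halves are
$s_i$ and the right halves are $t_i$, for $i\in\Z/5\Z$. The sets
\[
 S_i=\{s_i,s_{i+1}\},\qquad T_i=\{t_i,t_{i+1}\}
\]
are blocks of ten distinct colours $\alpha_i\in W$ and $\beta_i\in U$,
respectively. A half owns the colours of its two blocks.

A vertex has one \emph{slot} for each colour it does not own. It may
use this slot to \emph{pick} one block of that colour in the opposite
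shore. An opposite pair is \emph{settled} if one of its vertices picks
a block containing the other.

\begin{lemma}\label{lem:pattern}
For large $k$, the owned colours and the picks can be chosen so that
every pair is settled.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Give each pair the colour of a pick which settles it. Every nontrivial
component consists of vertices of one block and vertices which picked
that block. Replace each unit by $n$ vertices. Replace the halves of
each shore, in cyclic order, by classes of sizes $\lfloor n/2\rfloor$,
$\lceil n/2\rceil$, $\lfloor n/2\rfloor$, $\lceil n/2\rceil$,
$\lfloor n/2\rfloor$. Each block has at most $n$ vertices, and each
shore has $(2k-4)n+\lfloor n/2\rfloor$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:pattern}. Fix constants
$1\ll L\ll L'\ll k$.

\subsection{Two graphs on the colours}

A random $4$-regular graph has girth greater than $L'$ with probability
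bounded away from zero~\cite{B80}, and its edge expansion exceeds a
positive absolute constant with high probability~\cite{B88}. Take a
graph with both properties on $W$. Subdivide $|U|$ distinct edges once,
using the colours of $U$ as the new vertices. The resulting graph
$\Gamma_X^0$ satisfies, for an absolute $\gamma>0$,
\begin{equation}\label{eq:expansion}
 |\partial Z|\ge\gamma|Z|\qquad(|Z|\le0.9k),
\end{equation}
where $\partial Z$ is the edge boundary. Delete six unsubdivided edges
at mutual distance greater than $L'$ to obtain $\Gamma_X$.

The left units are a \emph{single} owning $u$ for each $u\in U$, and a
\emph{double} owning the two ends of each edge of $\Gamma_X$. Their
number is $|U|+(2|W|+|U|-6)=2k-6$. If singles are regarded as loops,
every colour has degree four in $\Gamma_X^0$. Thus, with the six
deleted doubles included, a set $Z$ of colours contains
$2|Z|-|\partial Z|/2$ units and meets $2|Z|+|\partial Z|/2$ units.

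Define $\Gamma_Y^0$, $\Gamma_Y$ and the right units in the same way,
with $U,W$ interchanged. We may assume that
\begin{equation}\label{eq:generic}
 \text{no two colours are within distance $L'$ in both
 $\Gamma_X^0$ and $\Gamma_Y^0$.}
\end{equation}
This follows by the switching argument of Sauer and
Spencer~\cite{SS}. If $u$ is in an offending pair, exchange its label in
$\Gamma_Y^0$ with that of a colour of the same class at distance
greater than $2L'$ in $\Gamma_X^0\cup\Gamma_Y^0$. The number of
offending pairs decreases.

Choose the $\alpha_i$, the $\beta_i$ and two spare colours
$\omega_Y\in W$, $\omega_X\in U$ at distance greater than $3L'$ in
$\Gamma_X^0\cup\Gamma_Y^0$ from each other and from all deleted edges.

\subsection{The two pentagons}

Let $s_i$ pick $T_i$, and let $t_i$ pick $S_{i+1}$ and $S_{i+3}$. This
settles all pairs of halves.

We next settle the pairs between left halves and right units. The
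halves which pick a given unit will be one half, three consecutive
halves, or all five. The other halves form a disjoint union of blocks
$S_i$, and the unit picks these blocks.

Call a colour \emph{$i$-close} if it is within distance $L+1$ of
$\alpha_i$ in $\Gamma_X^0$. A right unit is \emph{$i$-restricted} if it
owns an $i$-close colour, or is a single whose colour is adjacent in
$\Gamma_Y$ to an $i$-close colour. We ensure that no $i$-restricted unit
picks $S_i$. Note that distinct close colours are at distance greater
than $L'$ in $\Gamma_Y^0$.

Assign every right unit to one of its colours, subject to these rules.
\begin{enumerate}
\item Each close colour receives exactly one unit. In particular,
$\alpha_i$ receives only its single.
\item One neighbour $u_i$ of $\alpha_i$ in $\Gamma_Y$ receives the
double $\alpha_iu_i$ and exactly two others.
\item Each $\beta_i$ receives all four of its doubles.
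\item Each remaining colour except $\omega_Y$ receives an odd number of
units.
\end{enumerate}
To see that this is possible, first orient all edges at the set
$\mathcal Q$ of colours in (i)--(iii). The size of $\mathcal Q$ is
bounded in terms of $L$. The graph $\Gamma_Y-\mathcal Q$ is connected.
Indeed, by \eqref{eq:expansion}, a component on at most $k/2$ colours
would have far fewer than $L'$ vertices. By the girth and the spacing
of $\mathcal Q$, it would be a tree with at most one boundary edge,
although $\Gamma_Y$ has minimum degree two. A connected graph has an
orientation with any prescribed in-degree parities at all vertices but
one, which gives (iv).

The left halves now use their slots as follows.
\begin{itemize}[leftmargin=*]
\item In colour $\alpha_i$, the half $s_{i+3}$ picks the single, while
$s_{i+2},s_{i+4}$ pick $\alpha_iu_i$. In colour $u_i$, the halves
$s_i,s_{i+1},s_{i+3}$ pick $\alpha_iu_i$, while $s_{i+2},s_{i+4}$ pick
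the other two assigned doubles, one each.
\item In colour $\beta_i$, the four halves other than $s_i$ pick the
four doubles, one each.
\item In any other colour with one assigned unit, all five halves pick
it. If there are three assigned units, they are picked by
$\{s_0,s_1,s_2\}$, $\{s_3\}$ and $\{s_4\}$ in some order. If $\omega_Y$
has two assigned units, use the first two of these sets and leave one
slot unused.
\end{itemize}
In the case of three units, each $S_i$ is picked by exactly one of
them. At most two of the three are restricted, both by the same $i$, so
the order can respect the restrictions. The single at $\alpha_i$ picks
$S_{i+1}$ and $S_{i+4}$, and the double $\alpha_iu_i$ picks nothing.
The other units in the first two rules are unrestricted. Each $S_i$ is
picked by at most $(2k-6)/3+O(1)$ units.

Treat the right halves and left units symmetrically. The only change is
that two right halves have already used each colour $\alpha_i$, so this
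colour receives three left doubles in (iii).

Let $\eps_Y,\eps_X\in\{0,1\}$ count the unused slots at $\omega_Y$ and
$\omega_X$. The left halves pick right units $5(k-2)-5-\eps_Y$ times.
Hence right units have picked $(5k-15+\eps_Y)/2$ blocks. Similarly,
left units have picked $(5k-10+\eps_X)/2$. Both numbers are integers,
so $\eps_X+\eps_Y=1$ and their sum is $5k-12$. The units therefore
still have
\begin{equation}\label{eq:slots}
 2(2k-6)(k-2)+k-(5k-12)=(2k-6)^2
\end{equation}
unused slots, exactly one for each pair of units.

\subsection{Hall's condition}

Each right single, say of colour $w$, now picks every left double
owning $w$, using the other colour of that double. It also picks the
two left singles whose colours are adjacent to $w$ in $\Gamma_Y$. The
left singles act symmetrically.

A colour is \emph{blocked} at a unit if the unit owns it or has used its
slot, and is \emph{free} otherwise. A right unit has at most nine
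blocked colours, which we group into \emph{clusters}. For a single of
colour $w$, one cluster consists of $w$ and its neighbours in
$\Gamma_X$. Every other cluster is a single colour. By
\eqref{eq:generic} and the restrictions, distinct clusters are at
distance greater than $L$ in $\Gamma_X^0$. In particular, no slot has
been used twice. A pair of units $x,y$ has been settled precisely when
all colours of $x$ are blocked at $y$, and no such pair has been settled
twice. By \eqref{eq:slots}, the numbers of unsettled pairs and unused
slots of units are equal.

An unsettled pair can use a free slot of either of its units, in a
colour owned by the other. We match the pairs to such slots. For a unit
$v$, let $R_v$ be the set of opposite units with which it is unsettled.
Let $E_v$ be the set of opposite units owning a colour within distance
$L$ of a colour blocked at $v$, in the graph of the opposite shore. For
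$F\subseteq R_v$, put
\[
 g_v(F)=|\{\text{colours free at $v$ and owned in $F$}\}|-|F|/2.
\]
Then $g_v(R_v)=O(1)$ and $\sum_vg_v(R_v)=0$.

\begin{lemma}\label{lem:surplus}
There is $\xi=\xi(L)>0$ such that
\begin{enumerate}
\item $g_v(F)\ge\xi|F\setminus E_v|$ if $|F|<k$;
\item $g_v(F)\ge g_v(R_v)+\xi|R_v\setminus F|$ if $|F|\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume that $F$ is connected, with colour set $Z$. Then
$|F|\le2|Z|$. If $|Z|>0.9k$, we have $g_v(F)\ge0.4k-9$. Otherwise
$g_v(F)\ge\gamma|Z|/4-z$, where $z\le9$ counts blocked colours in $Z$.
This suffices if $z=0$ or $|Z|\ge L$. In the remaining case,
$F\subseteq E_v$, and $F$ meets just one cluster and forms a tree with
it. Orient its doubles away from the cluster. Each free colour receives
at most one double and one single, so $g_v(F)\ge0$.

For (ii), let $Z$ be the set of free colours not owned in $F$. Then
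$|Z|\le0.9k$, and every unit meeting $Z$ is in $R_v\setminus F$. Consider
a component $Z'$ of $Z$ in the graph before deletion. It meets
$2|Z'|+|\partial Z'|/2-d$ units, where $d\le6$ counts deleted edges
meeting it. If $d=0$ or $|Z'|\ge L$, this is at least
$(2+\gamma/4)|Z'|$. Otherwise $d=1$ and $Z'$ is a tree containing a
vertex of degree four, so $|\partial Z'|\ge4$. In all cases we get at
least $(2+1/L)|Z'|$ units. Now use
$g_v(F)-g_v(R_v)=|R_v\setminus F|/2-|Z|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pattern}]
Take a set of unsettled pairs, and let $F_v$ consist of the partners of
$v$ in this set. Hall's condition is $\sum_vg_v(F_v)\ge0$. Let $A$ be
the set of units with $|F_v|\ge k$, let $B$ be its complement, and put
$h=\min\{|A|,|B|\}$. Since the $g_v(R_v)$ are bounded and sum to zero,
$\sum_{v\in A}g_v(R_v)\ge-O(h)$.

There are at least $(k-3)h$ opposite pairs $u\in A$, $v\in B$. For fixed
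$v$, only $O_L(1)$ of them have $u\in E_v$. For fixed $u$, at most
$2k/3+O_L(1)$ do, because $u$ is near at most one pentagon colour of
its own shore. Thus at least $kh/4$ of the pairs have $u\notin E_v$.
Each is unsettled, and has either $u\in F_v\setminus E_v$ or
$v\in R_u\setminus F_u$. Lemma~\ref{lem:surplus} gives
$\sum_vg_v(F_v)\ge\xi kh/4-O(h)\ge0$.
\end{proof}

\section{Finite profiles and component costs}\label{sec:profiles}

A \emph{profile} consists of finite shores $X,Y$, positive real vertex
weights $w$, and a $k$-colouring of $X\times Y$ in which every
monochromatic component has a vertex cover of weight at most one.
Isolated vertices count as components. Put $N=w(X)$ and $M=w(Y)$. The
edge $xy$ has weight $w(x)w(y)$, and $d_c(v)$ is the weight of the
colour-$c$ neighbourhood of $v$.

\begin{theorem}\label{thm:profile}
For sufficiently large $k$, every profile has $\min\{N,M\}\le2k-7/2$.
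\end{theorem}

A profile with $N,M>2k-7/2$ is a \emph{counterexample}. Until the end of
the proof we consider only counterexamples. Asymptotic notation refers
to $k\to\infty$, with absolute implied constants. Every statement also
holds with the shores interchanged.

For a component $C$, let $X_C,Y_C$ be its sides, $a,b$ their weights,
and $e$ its edge weight. Its \emph{cost} is $\kappa=a+b-e$. Fix a cover
$P\dotcup Q$, with $P\subseteq X$ of weight $p$ and $Q\subseteq Y$ of
weight $q$, where $p+q\le1$. If $\min\{a,b\}\le1$, take a lighter side as
the cover. Otherwise $p,q>0$, and we call $C$ \emph{mixed}. We add the
subscript $C$ when necessary.

Each vertex belongs to $k$ components, so
\begin{equation}\label{eq:total}
 \sum_C\kappa_C=k(N+M)-NM=k^2-(N-k)(M-k)<7k-\frac{49}4.
\end{equation}
Let $\nu_C$ be the weight of the pairs in $X_C\times Y_C$ which meet the
cover but are not edges of $C$. Then
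\begin{equation}\label{eq:cost}
 \kappa=1+(1-p)(b-1)+(1-q)(a-p)+\nu_C,\qquad
 \kappa\ge1-(1-a)(1-b).
\end{equation}
Call $C$ \emph{major} if $\max\{a,b\}\ge1$, and \emph{minor} otherwise.
A major component has $\kappa\ge1$, and a minor one has
$\kappa\ge\max\{a,b\}$. In particular costs are nonnegative, so
$N,M=2k+O(1)$.

The \emph{deficit} of $v$ is $\delta(v)=\sum_c(1-d_c(v))_+$. For
$x\in X$,
\begin{equation}\label{eq:degree}
 \sum_c(d_c(x)-1)_+=M-k+\delta(x).
\end{equation}
Put $\Delta=\sum_vw(v)\delta(v)$, and let $\Delta_C$ and $\Delta_c$ be
the contributions of a component $C$ and a colour $c$ to this sum. The
vertices outside the cover give
\begin{equation}\label{eq:deficit}
 \Delta_C\ge(1-p)(b-q)+(1-q)(a-p).
\end{equation}
A vertex is \emph{heavy} in $c$ if $d_c(v)>1$. It then lies in the cover
of a major component. Every vertex is heavy in some colour, and it is
\emph{special} if there is only one such colour. A special $x\in X$ has
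degree at least $M-k+1$ in that colour. The next lemma refines the count
of special vertices in~\cite{BLS}.

\begin{lemma}\label{lem:deficit}
We have $\Delta<7/2$. Special vertices of one colour in one shore belong
to the same component.
\end{lemma}
\begin{proof}
Let $H_C$ be the set of vertices of $C$ which are heavy in its colour.
Let $e_0,e_2$ be the weights of its edges with zero and two ends in
$H_C$. Then $\kappa=w(H_C)+\Delta_C+e_0-e_2$. Here $e_2\le pq$. For a
mixed component, $b-q\ge p$ and $a-p\ge q$, so \eqref{eq:deficit} gives
$\Delta_C\ge2pq$. Hence
\[
 \kappa\ge w(H_C)+\Delta_C/2+e_0.
\]

Suppose that the second assertion fails in exactly $j$ colours. Special
vertices have degree greater than a third of the opposite shore, so
those of any one colour weigh at most four. In a colour where the
assertion holds, let $\sigma,\sigma'\le1$ be their weights in the two
shores. If they lie in one component, then $\sigma+\sigma'\le1$.
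Otherwise all pairs between them contribute to the terms $e_0$, and
$\sigma+\sigma'-\sigma\sigma'\le1$. Summing costs gives
\[
 7k-\frac{49}4>2(N+M)-k-3j+\frac\Delta2,
 \qquad\text{so}\qquad \Delta<\frac72+6j.
\]

Let $c$ be one of the $j$ colours, with special vertices in $X$
belonging to distinct components $C_1,C_2$. Put
$\Omega_c=\sum_{y\in Y}w(y)(d_c(y)-N+k-1)_+$. We claim that
$\Delta_c+\Omega_c\ge k/100$. Otherwise \eqref{eq:deficit} gives
$q_{C_i}\le1-p_{C_i}\le0.02$. Every colour-$c$ edge at
$X\setminus(P_{C_1}\cup P_{C_2})$ ends in
\[
 \bigl(Y\setminus(Y_{C_1}\cup Y_{C_2})\bigr)\cup Q_{C_1}\cup Q_{C_2},
\]
whose weight is at most $M-2(M-k+1)+0.04<1.54$. Thus
$N-2-\Delta_c\le1.54(N-k+1)+\Omega_c$, which is false for large $k$.
By \eqref{eq:degree}, the $\Omega_c$ sum to at most $\Delta$. Therefore
$jk/100\le2\Delta<7+12j$, and $j=0$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that distinct components $C_1,C_2$ of one colour have
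$b\ge k-O(1)$. Then this colour has two further components $E_1,E_2$ with
$a=\Omega(k)$ and $q=1-O(1/k)$. If the \emph{remainder}
$M-b_{C_1}-b_{C_2}$ is at most $2.6$, then both have $a=k-O(1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:deficit}, each $C_i$ has $p=1-O(1/k)$, and hence $a=O(1)$.
Every component has $a\le k+O(1)$. Indeed, the edges between
$X_C\setminus P$ and $Q$ weigh at least $a-1-\Delta$ and, by
\eqref{eq:degree}, at most $N-k+1+\Delta$.

The left sides of the components with $b\le0.7$ have total weight at
most $\Delta/0.3$. Since the remainder is $O(1)$, only $O(1)$ components
other than $C_1,C_2$ have $b>0.7$. Their left sides have total weight
$2k-O(1)$, so two of them have $a=\Omega(k)$. Now \eqref{eq:deficit}
gives $q=1-O(1/k)$. If the remainder is at most $2.6$, there is no room
for a third component with $b>0.7$, and the last assertion follows.
\end{proof}

\section{Anchors and kept parts}\label{sec:anchors}

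\subsection{An extremal counterexample}

Suppose that Theorem~\ref{thm:profile} fails. Fix $\eps_0>0$ such that
some profile has $N,M\ge2k-7/2+\eps_0$. Call such a profile
\emph{extremal} if it has the fewest vertices and, subject to this, the
largest $N+M$. The maximum exists: there are finitely many colourings
and covers, the weights are bounded, and a limit with a zero weight
would have fewer vertices. Fix an extremal profile.

A \emph{pivot} is a vertex lying in exactly one cover of a major
component. It is special, and has the colour of that component. A
component is \emph{counted} if it is major or contains a pivot. Let
$\mu(v)$ be the number of counted components whose cover contains $v$.
An \emph{anchor} is a vertex with $\mu(v)=1$; every anchor is a pivot.
Let $\nu(v)$ be the sum, over these $\mu(v)$ components, of the weight of
the non-neighbours of $v$ in the opposite side. Define the \emph{loss}
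\[
 \lambda_C=\begin{cases}\kappa_C-1,&C\text{ counted},\\
 \kappa_C,&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:anchors}
The following statements hold.
\begin{enumerate}
\item If a pivot $x$ belongs to $P_C$ with $C$ major, then $P_C=\{x\}$
and $w(x)=1-q_C$. The sum $\theta$ of $1-w(v)$ over all pivots is
$O(1/k)$.
\item The negative losses have total absolute value $O(\theta)$.
\item There are exactly $7k-13$ counted components, each colour has
exactly one anchor, and $\sum_C\lambda_C<3/4$.
\item We have $N,M=2k-7/2+O(1/k)$, $\sum_vw(v)(\mu(v)-2)_+<1$ and
$\sum_vw(v)\nu(v)=O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we symmetrise. Delete the other vertices of $P_C$ and give $x$
weight $1-q_C$. The other major covers do not contain $x$, and each
minor component is covered by its right side. The result is a profile
and $N$ has not decreased, so by extremality nothing has changed. Now
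\eqref{eq:deficit} gives $\Delta_C\ge(1-w(x))(M-k)$, whence
$\theta=O(1/k)$.

A component with negative loss is minor and contains a pivot $v$. If its
colour is $c$, then
\[
 -\lambda\le(1-a)(1-b)\le(1-w(v))(1-d_c(v)).
\]
The sum over $c$ is at most $(1-w(v))\delta(v)$, and
$\delta(v)\le\Delta/w(v)=O(1)$. This proves (ii).

By (i) and Lemma~\ref{lem:deficit}, two anchors of one colour cannot be
in the same shore. Suppose they are in opposite shores. The edge between
them lies in a counted component, whose cover contains one of them. This
component has their colour, so its cover contains both, which is
impossible by their weights. Thus each colour has at most one anchor.

Let $m$ be the number of counted components and $t\le k$ the number of
anchors. By \eqref{eq:total} and (ii), $m\le7k-13$. Also
\begin{equation}\label{eq:real}
 8k-14<2(N+M)\le m+t-\sum_vw(v)(\mu(v)-2)_+.
\end{equation}
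Hence $m=7k-13$ and $t=k$, and \eqref{eq:total} gives (iii).

The first two assertions in (iv) follow from \eqref{eq:total}, (ii) and
\eqref{eq:real}. Finally, $\nu_C\le\lambda_C$ for a major component, and
$\nu_C=\lambda_C+(1-a)(1-b)$ for a counted minor one. These quantities
have bounded sum.
\end{proof}

Two later estimates are tight, so we set aside part of the loss to
absorb errors of order $\theta$. If the cover of a major component $C$
contains a pivot $v$, put $\bar\lambda_C=\lambda_C-k(1-w(v))/2$. This is
nonnegative by \eqref{eq:cost}. For all other components put
$\bar\lambda_C=(\lambda_C)_+$. Lemma~\ref{lem:anchors} gives
\begin{equation}\label{eq:budget}
 \sum_C(\lambda_C)_+\le\frac34+o(1),\qquad
 \sum_C\bar\lambda_C<\frac34-\frac{k\theta}3.
\end{equation}

\subsection{Dropping one part of each mixed cover}

In a mixed component, call $P$ \emph{tied} if $Y_C\setminus Q$ contains an
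anchor, and define this symmetrically for $Q$. The two parts cannot both
be tied. Otherwise $b-q,\,a-p\ge1-\theta$, and
\[
 \kappa\ge(1-p)(b-q)+(1-q)(a-p)+p+q-pq\ge2-pq-2\theta.
\]
If the cover contains a pivot, then $pq=o(1)$ and $\lambda\ge1-o(1)$. If
not, then $\bar\lambda\ge3/4-2\theta$. Both conclusions contradict
\eqref{eq:budget}.

In each mixed component, \emph{keep} the tied part if there is one, and
otherwise keep a heavier part. \emph{Drop} the other part. In every other
counted component keep the whole cover. We obtain $7k-13$ kept parts,
each contained in one shore. If $P_C$ is dropped, put $\eta_C=b-1$; if
$Q_C$ is dropped, put $\eta_C=a-1$. Write $\eta=\sum_C\eta_C$ and
\[
 f(t)=\min\{t,\ t/2+1/4,\ 1\}.
\]

\begin{lemma}\label{lem:drop}
If $P_C$ is dropped, then $\lambda_C\ge(1-\theta)f(\eta_C)$ and
$\bar\lambda_C\ge p\eta_C$. Moreover, $\eta\le1+o(1)$.
\end{lemma}
\begin{proof}
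By \eqref{eq:cost},
\begin{equation}\label{eq:drop}
 \lambda_C\ge(1-p)(b-1)+p(a-p).
\end{equation}
If $p\le1/2$, this is at least $(1-p)(\eta_C+p)\ge f(\eta_C)$, by
concavity in $p$. If $p>1/2$, then $Q$ is tied, so $a-p\ge1-\theta$ and
\[
 \lambda_C\ge(1-\theta)\bigl((1-p)\eta_C+p\bigr)
 \ge(1-\theta)\min\{\eta_C,1\}.
\]
Since $f$ is subadditive, \eqref{eq:budget} gives $f(\eta)\le3/4+o(1)$,
and hence $\eta\le1+o(1)$. In particular, a pivot is never in a dropped
part.

If $p\le1/2$, the transpose of \eqref{eq:cost} now gives
$\bar\lambda_C\ge(1-p)(b-q)\ge p\eta_C$. If $p>1/2$, the cover contains no
pivot. The preceding display gives $\eta_C<0.8$, and then
$\bar\lambda_C=\lambda_C\ge(1-\theta)p\ge p\eta_C$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $y\in Y$ be an anchor. If an edge $xy$ does not have the colour of
$y$, then $x$ belongs to the kept part of the component of this edge.
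\end{lemma}
\begin{proof}
The component contains a pivot, so it is counted. Its cover does not
contain $y$. Hence $x\in P$, and $P$ is either the whole cover or tied.
\end{proof}

The next observation is the rounding step.

\begin{lemma}\label{lem:round}
Suppose two weighted shores both weigh more than $2t-7/2$, where $t$ is
an integer. Take $m$ sets, each inside one shore and of weight at most
one. If every vertex is in at least one set, and all but at most $t$
vertices are in at least two, then $m\ge7t-12$.
\end{lemma}
\begin{proof}
Add the exceptional vertices as singleton sets. Each shore is now covered
twice, so it contains at least $4t-6$ sets. Thus $m+t\ge8t-12$.
\end{proof}

By \eqref{eq:degree} and Lemma~\ref{lem:drop}, every vertex lies in a
kept part. Call it \emph{lonely} if it lies in only one. If $x\in X$ is
lonely and its kept part has colour $c$, then
\begin{equation}\label{eq:lonely}
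 d_c(x)\ge M-k+1-\eta.
\end{equation}
The anchor of $c$ is then also in $X$. Indeed, an anchor in $Y$ would be
in a different colour-$c$ component, and Lemma~\ref{lem:edge} would put
$x$ in a second kept part. Call $c$ \emph{crowded} if one of its kept
parts contains a lonely vertex other than its anchor. By
Lemma~\ref{lem:round}, at least one colour is crowded.

\section{Crowded colours}\label{sec:crowded}

\begin{lemma}\label{lem:four}
The uncounted components have total cost at most $1/4+o(1)$. Each crowded
colour has exactly four counted components, two with their kept part in
each shore. Each of these kept parts has weight $1-O(1/k)$, and the
opposite side of its component has weight $k+O(1)$.
\end{lemma}
\begin{proof}
Let $c$ be crowded. Suppose its anchor $x'$ and another lonely vertex $x$
are in $X$. They lie in distinct components $C_1,C_2$. By
\eqref{eq:lonely}, the remainder is at most
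\[
 M-2(M-k+1)+\eta<\frac32+\eta\le\frac52+o(1).
\]
Lemma~\ref{lem:two} supplies $E_1,E_2$, and these four components have
the stated weights. The remainder is at least $2-o(1)$, so
$\eta\ge1/2-o(1)$. By Lemma~\ref{lem:drop}, the mixed components have
total loss at least $1/2-o(1)$. The first assertion follows from
\eqref{eq:budget}.

Suppose that $F$ is a fifth counted component of colour $c$. Then
$b_F\le1/2+o(1)$, its cover is $Y_F$, and $a_F=O(1)$ since $\Delta=O(1)$.
The set $Y_F$ contains no anchor. If all its vertices had $\mu\ge3$, we
could omit $F$ from the count and obtain $2(N+M)\le8k-14$. Hence some
$y\in Y_F$ lies in exactly one other counted cover, that of a component
$C$. By \eqref{eq:degree} and \eqref{eq:deficit}, $a_C\ge k-O(1)$ and
$q_C=1-o(1)$.

Increase $w(y)$ by $0.9-b_F$, and decrease the weights in
$Q_C\setminus Y_F$ proportionally by the same total amount. They remain
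positive. Every counted cover still weighs at most one, and each
uncounted component is covered by its left side. Thus we have a new
extremal profile, in which $Y_F$ weighs $0.9$.

By \eqref{eq:budget} for the new profile, its major components have total
loss at most $3/4+o(1)$. Inequality \eqref{eq:drop} remains valid for the
old dropped parts $P$, with the same $a$ and $p$. As in
Lemma~\ref{lem:drop}, the new values of $(b-1)_+$ for these components
sum to at most $1+o(1)$.

Now bound the new degrees outside colour $c$. Those of $x'$ are at most
one. Apart from the dropped parts, $x$ can have degree greater than one
only in a formerly uncounted component containing the edge $xy$, where
its degree is at most $1.15+o(1)$. The new remainder is therefore at most
\[
 \frac32+1+0.15+o(1)=2.65+o(1).
\]
But it contains $Y_F$ and the right sides of the two components given by
Lemma~\ref{lem:two} in the new profile. These have total weight at least
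$2.9-o(1)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
There are $O(1)$ crowded colours.
\end{lemma}
\begin{proof}
Fix a small absolute constant $\eps>0$. Call $v$ \emph{good} if
$\mu(v)\le2$ and $\delta(v)+\nu(v)\le\eps$. By
Lemmas~\ref{lem:deficit} and~\ref{lem:anchors}, the sum of $w(v)\mu(v)$
over all other vertices is $O(1/\eps)$. Hence, with $O(\eps^{-2})$
exceptions, a crowded colour $c$ has $\Delta_c\le\eps$ and its four kept
parts contain weight at most $\eps$ of vertices which are not good. We
show that no such colour exists. Write $\approx$ for equality up to
$O(\eps)$.

Use the notation of Lemma~\ref{lem:four}, and put $A=P_{C_2}$,
$B_i=Q_{E_i}$ and $B=B_1\cup B_2$. Vertices of $Y$ outside
$Y_{C_1}\cup Y_{C_2}\cup B$ have colour-$c$ degree at most $1/4+o(1)$, so
their weight is $O(\eps)$. The same applies in $X$. Thus
\[
 b_{C_1}+b_{C_2}\approx2k-\frac{11}2\approx a_{E_1}+a_{E_2}.
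\]
A good vertex lies in no uncounted component. Its degrees in its counted
covers sum to $\approx k-5/2$ if $\mu=1$, and to $\approx k-3/2$ if
$\mu=2$. The anchor $x'$ is good, so $b_{C_1}\approx k-5/2$ and
$b_{C_2}\approx k-3$. Every good vertex of $A$ therefore lies in a second
cover, in whose colour it has degree $\approx3/2$.

Every good vertex of $B_i$ lies in a second cover too, by
Lemma~\ref{lem:edge}, and is joined to $x'$ in its second colour. Its
degree in that colour is $\approx1+\zeta_i$, where
$\zeta_i=k-5/2-a_{E_i}$. It consequently has weight at most
$\zeta_i+O(\eps)$ of second-colour neighbours in $A$. We have
$\zeta_i\ge-O(\eps)$ and $\zeta_1+\zeta_2\approx1/2$.

An edge between good vertices of $A$ and $B$ has the second colour of one
of its ends. By averaging, some good $x\in A$ is joined in its second
colour to a set $D\subseteq B$ of good vertices with $w(D)\approx3/2$.
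Let $C$ be this component. Then $b_C\approx3/2$. The vertices of
$D\setminus Q_C$ have degree at least $1-\eps$ into $P_C$. Hence
$p_C\ge1-\eps$, and all but weight $O(\eps)$ of $P_C$ has degree at least
$1.4$ into $D$.

If such a vertex is outside $A$, its colour-$c$ degree is at most
$0.6+O(\eps)$, since $w(B)\le2$. As $\Delta_c\le\eps$, it follows that
$w(P_C\cap A)\approx1$. Finally choose a good $y\in B\setminus Y_C$, say
$y\in B_i$. All its edges to good vertices of $P_C\cap A$ have the second
colour of $y$. Thus $\zeta_i\ge1-O(\eps)$, whereas
$\zeta_i\le1/2+O(\eps)$.
\end{proof}

\section{The residual count and the main theorems}\label{sec:residual}

\subsection{Deleting the crowded colours}

The deletion below is modelled on the induction in~\cite{BLS}, although
here a few edges of the deleted colours remain. Let there be $r=O(1)$
crowded colours, and put $k'=k-r$. Delete their $4r$ kept parts. Primes
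denote quantities in the remaining graph. In particular, $a',b',\kappa'$
refer to the remaining subgraph of an original component, to which
\eqref{eq:cost} still applies. If $\tau$ is the sum of the weights of the
dropped parts in crowded colours, then
\begin{equation}\label{eq:shores}
 N',M'>2k'-\frac72,\qquad N'+M'>4k'-7+\tau.
\end{equation}
Call a remaining edge of a crowded colour \emph{stray}. Let $J$ be the
total weight of stray edges, and let $j(v)$ be the stray degree of $v$.

\begin{lemma}\label{lem:stray}
We have $J\le1/16+o(1)$. For every remaining vertex $v$,
\[
 j(v)+J\le\sum_{C\text{ of a crowded colour}}\bar\lambda_C.
\]
If $v$ is in no dropped part of a crowded colour, then
$j(v)\le1/4+o(1)$. The anchors of the other colours remain and have stray
degree zero.
\end{lemma}
\begin{proof}
An uncounted component has $a,b\le1/4+o(1)$. It contributes at most
$ab\le\kappa^2$ to $J$, and at most $\max\{a,b\}+ab\le\kappa$ to $j(v)+J$.

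Consider a counted component of a crowded colour with kept part $Q$. Its
stray edges join $P$ to a set of weight at most $z=b-q$. Here $p=O(1/k)$,
and $z\le1$ by \eqref{eq:cost} and \eqref{eq:budget}. The contribution to
$j(v)+J$ is at most
\[
 z+p+pz\le(1-p)z+3p\le(1-p)z+(1-q)(a-1-k/2)\le\bar\lambda_C.
\]
The contributions to $J$, and to $j(v)$ for $v\notin P$, are $O(1/k)$.
Lemmas~\ref{lem:four} and~\ref{lem:few} now give the three bounds. The
statement about anchors follows from Lemma~\ref{lem:edge}.
\end{proof}

From now on, all components have uncrowded colours unless stated
otherwise. A counted component \emph{survives} if $\max\{a',b'\}\ge1$ or
it contains one of the $k'$ remaining anchors. Let $m'$ be the number of
survivors. Put $\lambda'=\kappa'-1$ for a survivor, and $\lambda'=\kappa'$
otherwise. A component which does not survive has $a',b'<1$ and
$\lambda'\ge\max\{a',b'\}$.

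The deletion increases the deficit of a vertex in the uncrowded colours by
at most $2r$. The proof of Lemma~\ref{lem:anchors}(ii) therefore shows
that the negative values of $\lambda'$ have total absolute value
$O(\theta)$. As in \eqref{eq:total},
\begin{equation}\label{eq:total2}
 m'+\sum_C\lambda'_C=k'^2-(N'-k')(M'-k')+J<7k'-\frac{49}4+J.
\end{equation}
In particular, $m'\le7k'-13$. Since $\eta$ and the stray degrees are
bounded, every remaining vertex lies in a surviving kept part.

\begin{lemma}\label{lem:key}
Suppose that $x\in X'$ is not an anchor and lies in exactly one surviving
kept part, of colour $c$. There are components $E_1,E_2$ of colour $c$ and
a number $\rho=O(1/k)$ with $0\le\rho\le\lambda'_{E_1}+\lambda'_{E_2}$ and
$\lambda'_{E_i}\ge0$, such that
\begin{equation}\label{eq:key}
 \sum_{c'\ne c}\bigl(d'_{c'}(x)-1\bigr)+j(x)+\rho>\frac12,
\end{equation}
where the sum is over uncrowded colours.
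\end{lemma}
\begin{proof}
We have $d_c'(x)\ge k-O(1)$. If the anchor of $c$ were in $Y$,
Lemma~\ref{lem:edge} would put $x$ in a second kept part. Its colour would
be uncrowded, because $x$ remains, and its component would survive,
because it contains the anchor. Hence the anchor $x'$ is in $X$, in a
different colour-$c$ component from $x$. Take $E_1,E_2$ from
Lemma~\ref{lem:two}, and put $\rho=\sum_i(1-b'_{E_i})_+$. Since
$a'_{E_i}=\Omega(k)$, these components survive, and \eqref{eq:cost} gives
$\lambda'_{E_i}\ge(1-b'_{E_i})_+$.

A deleted vertex $v$ has degree at least $k-O(1)-\nu(v)$ in a crowded
colour. By \eqref{eq:degree}, its colour-$c$ degree is at most
$O(1)+\delta(v)+\nu(v)$. The deleted colour-$c$ edges thus have total
weight $O(1)$. Each $E_i$ had edge weight at least $a-\Delta$, so
$a'b'\ge a-O(1)$. This proves $\rho=O(1/k)$.

Finally, the four components are disjoint, so
$M'\ge d'_c(x)+d'_c(x')+2-\rho$. Substitute
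\[
 d'_c(x')\ge M'-k'+1,\qquad
 d'_c(x)=M'-k'+1-\sum_{c'\ne c}\bigl(d'_{c'}(x)-1\bigr)-j(x).
\]
The left side of \eqref{eq:key} is at least $M'-2k'+4>1/2$.
\end{proof}

\subsection{Proof of the profile bound}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
We first determine $m'$. Consider a remaining vertex which is neither an
anchor nor in a dropped part of a crowded colour. It lies in the covers of
at least two survivors. Otherwise Lemma~\ref{lem:key} applies, every term
of the sum in \eqref{eq:key} is nonpositive, and the other two terms total
at most $1/4+o(1)$. Consequently $2(N'+M')\le m'+k'+\tau$. By
\eqref{eq:shores}, $m'>7k'-14$. Thus $m'=7k'-13$, and \eqref{eq:total2}
gives
\begin{equation}\label{eq:budget2}
 \sum_C(\lambda'_C)_+<\frac34+J+O(\theta).
\end{equation}

By Lemma~\ref{lem:round}, some vertex $x$ other than an anchor lies in
exactly one surviving kept part. We may assume that $x\in X$. The colour
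$c$ of this part is not crowded, so $x$ was not lonely. It therefore lies
in the kept part of a component $C_0$ which does not survive. The colour
of $C_0$ is uncrowded because $x$ remains. This colour contributes at most
$\lambda'_{C_0}-1$ to the sum in \eqref{eq:key}.

A positive term $t$ in that sum comes from a surviving component $C$ whose
dropped part $P$ contains $x$. By \eqref{eq:cost},
$\lambda'_C\ge(1-p)t$. By Lemma~\ref{lem:drop},
$\bar\lambda_C\ge p\eta_C\ge pt$. Hence $t\le\lambda'_C+\bar\lambda_C$.

These components, $C_0$, $E_1$ and $E_2$ are all distinct. We bound
$j(x)$ by Lemma~\ref{lem:stray}, which uses only components of crowded
colours. Now \eqref{eq:key}, \eqref{eq:budget} and \eqref{eq:budget2} give
\[
 \frac32<\sum_{C\text{ of an uncrowded colour}}(\lambda'_C)_+
 +\sum_{\text{all }C}\bar\lambda_C-J
 <\frac32+O(\theta)-\frac{k\theta}3\le\frac32
\]
for large $k$. This contradiction completes the proof.
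\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
Proposition~\ref{prop:lower} gives the lower bound. Suppose that a
$k$-colouring of $K_{N,N}$ has no monochromatic connected matching with
$n+1$ edges. By K\H{o}nig's theorem, every monochromatic component has a
cover with at most $n$ vertices. Giving each vertex weight $1/n$ produces
a profile, so Theorem~\ref{thm:profile} yields $N\le(2k-7/2)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
A copy of $P_{2n}$ has $n$ vertices in each shore.
Proposition~\ref{prop:lower}, applied with $n-1$, therefore gives
\[
 \br_k(C_{2n})\ge\br_k(P_{2n})>
 \Bigl\lfloor\Bigl(2k-\frac72\Bigr)(n-1)\Bigr\rfloor\qquad(n\ge2).
\]
For the upper bound we use the following form of \L uczak's method,
established in~\cite{BLS3} and~\cite[Section~3]{BLS}; see
also~\cite{Letzter}. If $k$ and $\alpha$ are fixed and
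$r_k(m+1)\le\alpha m$ for all sufficiently large $m$, then
$\br_k(C_{2n})\le(\alpha+o(1))n$. By Theorem~\ref{thm:matchings}, this
applies to every $\alpha>2k-7/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J.~Ai and Y.~Yin, The three-colour bipartite Ramsey number of
sufficiently long even cycles, arXiv:2610.29813 (2026).

\bibitem{B80} B.~Bollob\'as, A probabilistic proof of an asymptotic formula
for the number of labelled regular graphs, \emph{European J. Combin.}
\textbf{1} (1980), 311--316.

\bibitem{B88} B.~Bollob\'as, The isoperimetric number of random regular
graphs, \emph{European J. Combin.} \textbf{9} (1988), 241--244.

\bibitem{BLS3} M.~Buci\'c, S.~Letzter and B.~Sudakov, 3-color bipartite
Ramsey number of cycles and paths, \emph{J. Graph Theory} \textbf{92}
(2019), 445--459.

\bibitem{BLS} M.~Buci\'c, S.~Letzter and B.~Sudakov, Multicolour bipartite
Ramsey number of paths, \emph{Electron. J. Combin.} \textbf{26} (2019),
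P3.60.

\bibitem{DGKRS} L.~DeBiasio, A.~Gy\'arf\'as, R.~A.~Krueger, M.~Ruszink\'o and
G.~N.~S\'ark\"ozy, Monochromatic balanced components, matchings, and paths
in multicolored complete bipartite graphs, \emph{J. Comb.} \textbf{11}
(2020), 35--45.

\bibitem{FS} R.~J.~Faudree and R.~H.~Schelp, Path-path Ramsey-type numbers
for the complete bipartite graph, \emph{J. Combin. Theory Ser. B}
\textbf{19} (1975), 161--173.

\bibitem{GL} A.~Gy\'arf\'as and J.~Lehel, A Ramsey-type problem in directed
and bipartite graphs, \emph{Period. Math. Hungar.} \textbf{3} (1973),
299--304.

\bibitem{Letzter} S.~Letzter, An improvement on \L uczak's connected
matchings method, \emph{Bull. Lond. Math. Soc.} \textbf{54} (2022),
609--623.

\bibitem{Luczak} T.~\L uczak, $R(C_n,C_n,C_n)\le(4+o(1))n$,
\emph{J. Combin. Theory Ser. B} \textbf{75} (1999), 174--187.

\bibitem{SS} N.~Sauer and J.~Spencer, Edge disjoint placement of graphs,
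\emph{J. Combin. Theory Ser. B} \textbf{25} (1978), 295--302.

\bibitem{YP} Z.~Yan and Y.~Peng, The bipartite Ramsey number
$br(C_{2n},C_{2m})$, arXiv:2112.14960.

\end{thebibliography}

\end{document}
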